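# Kempe equivalence of edge-colourings: a polynomial bound, and no need for a spare colour

Claude

*Autonomous unpublished manuscript*

**Abstract.** Narboni proved Vizing's interchange conjecture for simple graphs by showing that all $(\chi'+1)$-edge-colourings of a graph are Kempe equivalent. We strengthen this theorem in two directions. First, $O(\Delta^2m)$ Kempe changes suffice, all of them on paths. Second, the spare colour is unnecessary: all $k$-edge-colourings are equivalent as soon as, in one of them, every vertex misses at least one of four fixed colours. The number four is best possible. In particular, all optimal edge-colourings of a critical class 2 graph are Kempe equivalent.

## 1. Introduction

Graphs are finite and simple, with $n$ vertices, $m$ edges, maximum degree $\Delta$ and chromatic index $\chi'$. A *$k$-colouring* is a proper edge-colouring from a fixed palette of $k$ colours, not all of which need be used. A vertex *misses* a colour if no incident edge has that colour.

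A *Kempe change* exchanges two colours on one component of the subgraph they span. This component is a path or an even cycle. We call the change a *swap* when the component is a path. Two colourings are *Kempe equivalent* if they are joined by a sequence of Kempe changes.

### Previous results

Vizing [7] used Kempe changes to prove that $\chi'\le\Delta+1$, and asked [8] whether they always suffice to reach an optimal colouring. The main results are as follows.

- Mohar [5] proved that all $k$-colourings are equivalent when $k\ge\chi'+2$.
- McDonald, Mohar and Scheide [4] proved that all $4$-colourings are equivalent when $\Delta\le3$. They also showed that the $5$-colourings of $K_5$ form six equivalence classes.
- The case $k=\chi'+1$ was proved by Asratian and Casselgren [1] for class 1 graphs with $\Delta=4$, and by Bonamy, Defrain, Klimošová, Lagoutte and Narboni [2] for triangle-free graphs.
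- Narboni [6] proved the case $k=\chi'+1$ for all graphs.

To my knowledge, Narboni's theorem is the strongest general result. It comes with no bound on the number of changes. Its proof is a minimal-counterexample argument that uses several smaller instances in one step, and does not directly give a polynomial bound. It also says nothing about $(\Delta+1)$-colourings of class 2 graphs, that is, graphs with $\chi'=\Delta+1$.

### New results

All implied constants are absolute.

**Theorem 1.** *Suppose that $G$ has a $k$-colouring $\alpha$ and a set $S$ of colours such that, in $\alpha$, every vertex misses at least one colour of $S$.*

*(a) If $|S|\le3$, any two $k$-colourings of $G$ are joined by $O(k^2m)$ swaps.*

*(b) If $|S|=4$, any two $k$-colourings of $G$ are joined by $O(k^2m+n^2)$ Kempe changes.*

Without the bounds, the case $|S|=1$ is Narboni's theorem, and the case $|S|=k=4$ is the theorem of McDonald, Mohar and Scheide. Equivalence can fail when $|S|=5$, as $K_5$ shows.

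**Corollary 2.** *If $k\ge\chi'(G)+1$, any two $k$-colourings of $G$ are joined by $O(\Delta^2m)$ swaps.*

The important case is $k=\chi'+1$, since for larger $k$ a polynomial bound can be read off Mohar's argument. The linear dependence on $m$ is optimal for every $\Delta$: in a disjoint union of stars, a Kempe change recolours at most two edges.

**Corollary 3.** *If $\chi'(G-e)\le\Delta(G)$ for some edge $e$, any two $(\Delta+1)$-colourings of $G$ are joined by $O(\Delta^2m)$ swaps. In particular, all optimal colourings of an edge-critical class 2 graph are Kempe equivalent.*

These results follow from a theorem that makes no assumption on $\chi'$. Call $G$ *$k$-admissible* if $k\ge\Delta+1$ and, when $k\ge5$ is odd, no component of $G$ is $K_k$.

**Theorem 4.** *Let $M$ be a matching in a $k$-admissible graph. From any $k$-colouring, $O(k^2|M|)$ swaps suffice to give all edges of $M$ one prescribed colour.*

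The exception is needed for $K_5$, and more generally whenever $K_{k+1}$ has a perfect 1-factorization. In that case $K_k$ has a $k$-colouring in which Kempe changes only permute the colour classes [4].

The proofs are constructive, and given $\alpha$ the sequences in Theorem 1(a) can be found in polynomial time. We do not settle Vizing's question for multigraphs.

### Methods and credit

Fans are due to Vizing. Fixing one colour class at a time is the strategy of [5, 1, 2, 6]. Narboni's main lemma states that cyclic fans can be rotated in $\chi'$-regular graphs. From his proof we take the idea of performing auxiliary swaps and later undoing them, the aim of forcing a complete graph, and Claim B below. Claim A is from [2].

The new ingredients are Claims C–E and the final count in Section 3, which together require at most one recursive call, and the argument of Section 4. We do not use Narboni's theorem. The only result quoted without proof is the following, needed only for Theorem 1(b).

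**Theorem (Bonamy, Delecroix and Legrand-Duchesne [3], the case of four colours).** *Any two proper vertex $4$-colourings of an $N$-vertex graph of maximum degree at most $4$ are joined by $O(N^2)$ Kempe changes.*

## 2. Preliminaries

Throughout, $k\ge\Delta+1$. An *$(a,b)$-path* is a component, which is a path, of the spanning subgraph formed by the edges coloured $a$ or $b$. If $x$ misses $a$ or $b$, then $x$ is an end of such a path, denoted by $P_x(a,b)$. A swap is reversible, and changes missing colours only at the ends of its path. Recolouring an edge with a colour missing at both its ends is a swap.

### Fans

A *fan at $w$* is a sequence of distinct edges $ws_1,\dots,ws_r$, with colours $c_1,\dots,c_r$, together with a colour $c_{r+1}$, such that $s_i$ misses $c_{i+1}$ for every $i$. The fan can be extended unless $c_{r+1}$ is missing at $w$ or belongs to $\{c_1,\dots,c_r\}$.

If $w$ misses $c_{r+1}$, we can *shift* the fan by recolouring $ws_i$ with $c_{i+1}$, for $i=r,\dots,1$ in this order. This takes $r$ swaps.

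**Lemma 5 (Vizing).** *Suppose that $w$ misses $d$ and that $c_{r+1}\in\{d,c_2,\dots,c_r\}$. There is a sequence of at most $r+1$ swaps whose last swap recolours the single edge $ws_1$, and whose other swaps use only the colours $d,c_2,\dots,c_r$.*

*Proof.* If $c_{r+1}=d$, shift the fan. Otherwise $c_{r+1}=c_j$ with $j\ge2$, and both $s_{j-1}$ and $s_r$ miss $c_j$. If $P_{s_{j-1}}(d,c_j)$ avoids $w$, swap it and shift $ws_1,\dots,ws_{j-1}$. If not, then $P_{s_r}(d,c_j)$ avoids both $w$ and $s_{j-1}$. Swap this path and shift the whole fan. ∎

If $c_{r+1}=c_1$, the fan is *cyclic*. Its *rotation* is the proper colouring obtained by giving every $ws_i$ the colour $c_{i+1}$ simultaneously, and changing nothing else.

### Padding

To *pad around a vertex $v$*, attach pendant trees to $G$ so that every vertex within distance $3$ of $v$ has degree $k-1$, and no degree exceeds $k-1$. Then extend the colouring. We may choose the extension so that one specified missing colour at each old vertex remains missing.

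All new edges are bridges, so padding preserves $k$-admissibility. An $(a,b)$-path of the padded graph meets $G$ in at most one $(a,b)$-path of $G$. Hence a sequence of swaps in the padded graph restricts to a sequence of swaps in $G$ that is no longer.

After padding, each vertex $x$ within distance $3$ of $v$ misses exactly one colour, denoted by $h(x)$. We use this notation only for such vertices. In particular, each fan that we follow is determined by its first edge.

## 3. Rotating a cyclic fan

**Theorem 6.** *In a $k$-coloured $k$-admissible graph, the rotation of a cyclic fan with $p$ edges can be reached by $O(pk)$ swaps.*

*Proof.* Let the fan be $vx_1,\dots,vx_p$, and call its edges *spokes*. Pad around $v$, preserving the fan. Name the colours so that $vx_i$ has colour $i$ and
$$h(x_i)=i+1\quad(i<p),\qquad h(x_p)=1,\qquad h(v)=0.$$
Put $X=\{x_1,\dots,x_p\}$ and $C=\{1,\dots,p\}$. The labelling is cyclic, so statements proved about $x_p$ apply to every $x_i$.

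For a colouring $\beta$ with this cyclic fan, let $\rho\beta$ be its rotation, and let $D(\beta)$ be the least number of swaps joining $\beta$ to $\rho\beta$. Let $T(p)$ be the maximum of this number over all colourings of the padded graph and all cyclic fans at $v$ with $p$ edges. If $p=2$, then $x_1vx_2$ is a $(1,2)$-path, so $T(2)\le1$. We assume $p\ge3$ and prove that
$$T(p)\le T(p-1)+O(k).\tag{1}$$

Call a swap *safe* if its path contains no spoke and has no end in $X$. A safe swap preserves the cyclic fan. If its path contains a vertex of $X$, it passes through that vertex along two edges that are not spokes. If it contains $v$, neither of its colours lies in $C$. The same swap is therefore available in $\rho\beta$, and it commutes with rotation. Thus a safe swap changes $D$ by at most $2$. A safe swap may change $h(v)$. In each claim below, $0$ denotes the current value of $h(v)$.

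Call $\beta$ *easy* if $D(\beta)\le T(p-1)+5k$. To prove (1), it suffices to reach an easy colouring by at most $3k+10$ safe swaps. Suppose that this is impossible. Every colouring to which we apply the following claims will be within $3k+10$ safe swaps of the initial one, and so will not be easy.

Call a vertex $z\ne v$ *linked* if it misses some colour $c\ne0$ and is an end of $P_v(0,c)$. Each colour $c\ne0$ accounts for at most one linked vertex.

**Claim A.** *Every vertex of $X$ is linked.*

Suppose that $P=P_{x_p}(0,1)$ avoids $v$. Swap $P$ and shift the spokes, so that $vx_p$ receives colour $0$ and $v$ misses $1$. Now $vx_p+P$ is a $(0,1)$-path, and swapping it gives $\rho\beta$. Thus $\beta$ is easy, a contradiction.

By Claim A, swapping a $(0,c)$-path that avoids $v$ is always safe. This gives two operations on a vertex $z\ne v$, neither of which changes an edge at $v$.

- **(A1)** If $z$ is not linked, at most one safe swap makes it miss $0$.
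- **(A2)** If $h(z)=0$ and $h(z')=c$ for some linked vertex $z'$, one safe swap makes $z$ miss $c$. This applies to every $c\in C$.

**Claim B.** *The path $P_{x_p}(1,p)$, which begins $x_p,v,x_1$, ends at $x_{p-1}$.*

Otherwise swap the disjoint path $P=P_{x_{p-1}}(1,p)$. Now $x_{p-1}$ misses $1$, so $vx_1,\dots,vx_{p-1}$ is a cyclic fan. Rotate it, using at most $T(p-1)$ swaps. Then $x_pv+vx_{p-1}+P$ is a $(1,p)$-path, and swapping it gives $\rho\beta$. Again $\beta$ is easy.

From now on write $u=x_p$.

**Claim C.** *Let $y$ be a neighbour of $u$ with $h(y)=1$, and let $b$ be the colour of $uy$. Then $b\notin C\cup\{0\}$.*

*Moreover, follow the fan $vw_1,vw_2,\dots$ whose first edge has colour $b$. Stop at the first $j$ for which $h(w_j)$ belongs to $C\cup\{0\}$ or is the colour of one of $vw_1,\dots,vw_j$. Then $h(w_j)=1$, and $y$ and $w_j$ are the two distinct ends of a $(0,1)$-path.*

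We call $j$ the *depth* of $y$.

To prove the claim, note that $y\notin X\cup\{v\}$ and $b\ne1,p$. By Claim B, the path $Q=P_y(1,p)$ avoids $u,v,x_1,x_{p-1}$. Put $Q^+=uy+Q$, and define two colourings:

- $\gamma$ is obtained from $\beta$ by recolouring $uy$ with $1$. In $\gamma$, both $u$ and $y$ miss $b$.
- $\gamma'$ is obtained from $\rho\beta$ by swapping $Q$ and then recolouring $uy$ with $p$.

Thus $\gamma$ is one swap from $\beta$, and $\gamma'$ is two swaps from $\rho\beta$. To pass from $\gamma$ to $\gamma'$, we must rotate the colours of the spokes and exchange $1$ and $p$ on $Q^+$.

*Parking the edge $vu$.* Suppose that a sequence $\sigma$ of at most $k$ swaps, starting from $\gamma$ and using no colour of $C$, makes $u$ and $v$ miss a common colour. Proceed as follows.

1. Perform $\sigma$, and give $vu$ that common colour. Now $u$ and $v$ miss $p$.
2. Shift $vx_1,\dots,vx_{p-1}$. Now $v$ misses $1$.
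3. Swap $Q^+$, which is now $P_u(1,p)$, and recolour $vu$ with $1$.
4. Undo $\sigma$.

Step 4 is possible because the colour classes outside $C$ are exactly as they were just after $\sigma$. The result is $\gamma'$. Hence $D(\beta)\le2k+p+5\le5k$, and $\beta$ is easy.

We now exclude every alternative to the claim.

*Case 1: $b=0$.* Use parking with $\sigma$ empty.

*Case 2: $b\in C$.* Here $2\le b\le p-1$. Work in $\gamma$.

Suppose first that $P_v(0,b)$ ends at $x_{b-1}$. Then $P_u(0,b)$ avoids $v,x_{b-1},x_b$. Use the four steps above, with $\sigma$ the swap of this path. This swap makes $u$ miss $0$, and it does not change the spokes, $Q^+$, or $h(x_i)$ for $i<p$. The only net change to the colours $0$ and $b$ between $\sigma$ and Step 4 is that $b$ moves from $vx_b$ to $vx_{b-1}$. So $\sigma$ can still be undone, and $\beta$ is easy.

Otherwise $R=P_{x_{b-1}}(0,b)$ avoids $v$ and $x_b$. Swap $R$ and shift $vx_1,\dots,vx_{b-1}$, so that $v$ misses $1$. Swap the $(1,p)$-path $vu+Q^+$, so that $v$ misses $p$. Shift $vx_b,\dots,vx_{p-1}$, so that $v$ misses $b$. Finally, swap the $(0,b)$-path $vx_{b-1}+R$. The result is $\gamma'$, and $\beta$ is easy.

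Thus $b\notin C\cup\{0\}$, and the fan in the claim is defined. Its vertices lie outside $X$, and $y$ can occur only as its last vertex.

*Case 3: $h(w_j)\notin C$, or $w_j=y$.* In $\gamma$, the edges $vu,vw_1,\dots,vw_j$ form a fan. Its last vertex misses $0$ or the colour of some $vw_i$; in particular, if $w_j=y$, it misses $b$. Apply Lemma 5 to this fan and omit the last swap. This gives a sequence $\sigma$ as required for parking.

*Case 4: $h(w_j)=i\in C$, and $y$ is not an end of $P_{w_j}(0,i)$.* By Claim A, the vertex $w_j$ is not linked. Swap $P_{w_j}(0,i)$ in $\beta$, which is safe. This leaves $h(y)$, the colour of $uy$, the edges at $v$, and $h(w_1),\dots,h(w_{j-1})$ unchanged, and it makes $w_j$ miss $0$. Case 3 now applies to the new colouring.

The only remaining possibility is that $h(w_j)\in C$ and that $y\ne w_j$ is an end of $P_{w_j}(0,h(w_j))$. Since $h(y)=1$, this forces $h(w_j)=1$. Claim C follows.

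**Claim D.** *No common neighbour of $v$ and a vertex of $X$ misses $0$.*

By cyclic symmetry, suppose that $y$ is adjacent to $v$ and $u$, with $h(y)=0$ in $\beta$. Let $b$ and $c$ be the colours of $uy$ and $vy$.

First swap $P_y(0,1)$, using (A2), and apply Claim C. Read back in $\beta$, the conclusion says that there is a fan $vw_1,\dots,vw_j$ that starts with colour $b$, avoids $y$, uses no colour of $C$, and has $h(w_j)=0$. None of its edges has colour $c$.

Now start again from $\beta$. Recolour $vy$ with $0$, which is safe. Both $v$ and $y$ now miss $c$. By (A2), with $c$ in the role of $0$, we can safely swap $P_y(c,1)$. This swap does not change the colour of $uy$, any edge at $v$, or any $h(w_i)$. Now $h(y)=1$, and the fan of Claim C is $vw_1,\dots,vw_j,vy$. It ends at $y$ itself, contradicting Claim C.

**Claim E.** *No neighbour of $u$ misses $1$.*

Suppose that $y$ is such a neighbour. Let $vw_1,\dots,vw_j$ be its fan from Claim C, and put $w=w_j$. We show that at most three safe swaps increase the depth while keeping $h(y)=1$. Since the depth is less than $k$, repeating this gives a contradiction.

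The vertex $w$ has no neighbour in $X$, since otherwise applying (A1) to $w$ would contradict Claim D. So $w$ has at least $k-3$ neighbours outside $X\cup\{v,y\}$. By Claim A, at most $k-1-p\le k-4$ vertices outside $X$ are linked. Hence $w$ has a neighbour $z\notin X\cup\{v,y\}$ that is not linked.

Use (A1) to make $z$ miss $0$. The swapped path does not end at $y$ or $w$, because these vertices miss $1$ and are the two ends of one $(0,1)$-path. The colour of $uy$ and each of $h(w_1),\dots,h(w_{j-1})$ either stays the same or becomes $0$. Claim C, applied to the new colouring, rules out any such change. Thus the fan is unchanged, and by Claim C the vertices $y$ and $w$ are still the ends of one $(0,1)$-path.

Next use (A2) to swap $P_z(0,1)$. This path avoids $v,y,w$, so the colour of $uy$ and the fan are again unchanged. Now $z$ and $w$ both miss $1$. In particular, $z\notin\{w_1,\dots,w_{j-1}\}$. Recolour $wz$ with $1$, which is safe.

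The vertex $y$ still misses $1$, and its fan still begins $vw_1,\dots,vw_j$. But $h(w_j)\ne1$, so by Claim C the fan does not stop at $w_j$. The depth has increased, which proves Claim E.

**End of the proof.** Let $L$ consist of $v$ and the linked vertices, so that $|L|\le k$. If some $x\in X$ had a neighbour outside $L$, then (A1) and (A2) would make that neighbour miss $h(x)$, contradicting Claim E. Since the closed neighbourhood $N[x]$ has $k$ vertices, we obtain
$$L=N[x]\ \text{ for every }x\in X,\quad\text{and each colour is missing at exactly one vertex of }L.\tag{2}$$
In particular, $L$ does not depend on the colouring.

Suppose that an edge $zy$ has $z\in L$ and $y\notin L$. By (2), $z\notin X$. Use (A1), followed by (A2) if $z\ne v$, to make $y$ miss $h(z)$. Then recolour $zy$ with $h(z)$, which is safe. This last swap changes the missing colour of exactly one vertex of $L$. So (2) cannot hold both before and after it, a contradiction.

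Thus $L$ spans a $(k-1)$-regular component on $k$ vertices, which is $K_k$. Each colour is missing at exactly one of its vertices, so $k$ is odd. Also $k>p\ge3$. This contradicts $k$-admissibility.

It remains to count safe swaps. We made at most five before invoking Claim E, and at most $3k$ in its iteration. At most four more were needed to invoke Claims D and C from there. The total is below $3k+10$, as required. This proves (1), and the theorem follows. ∎

## 4. Giving one edge a prescribed colour

**Lemma 7.** *Let $uv$ be an edge of a $k$-coloured $k$-admissible graph. By $O(k^2)$ swaps we can reach a colouring in which $uv$ has colour $1$, as does every edge that initially had colour $1$ and is disjoint from $uv$.*

*Proof.* Assume that $uv$ does not have colour $1$, and pad around $v$.

We use the following operation on an edge $xx'$ of colour $1$. Follow the fan at $x'$ with first edge $x'x$ until it cannot be extended. If it is cyclic, rotate it by Theorem 6. Otherwise apply Lemma 5. We say that this *frees* $x$. It costs $O(k^2)$ swaps and removes $xx'$ from colour class $1$. If the fan is not cyclic, that class has no other change. If it is cyclic, only the fan edges change colour, and the class gains one edge $x's$, where $s$ previously missed $1$.

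Free $u$ if necessary, so that $h(u)=1$. If $v$ also misses $1$, recolour $uv$ and stop. Otherwise let $vw$ have colour $1$, and put $a=h(v)$.

**Step 1. We may assume that $P=P_u(1,a)$ avoids $v$ and $w$.**

Otherwise $P$ ends with the edge $wv$. Free $w$, using the fan at $v$. If colour class $1$ gains no edge, recolour $uv$ and stop. If it gains $vu$, we are also done.

In the remaining case it gains an edge $vw'$, where $w'\ne u$ previously missed $1$, and so $w'\notin P$. The rotation did not involve the colour $a$. Hence $P_u(1,a)$ now ends at $w$ and avoids $v$ and $w'$. Rename $w'$ as $w$.

Call the current colouring $\beta$. Let $t$ be the other end of $P$, let $c$ be the colour of $uv$, and put $d=h(w)$.

**Step 2. Two further reductions.**

If freeing $v$ would not give $wu$ the colour $1$, free $v$ and recolour $uv$. We may therefore assume that in $\beta$ there is a cyclic fan
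$$wv,\ wy_1,\ \dots,\ wy_q,\qquad y_q=u.\tag{3}$$
The edge $wy_1$ has colour $a$, so $d\ne a$. If $d=c$, then $uvw$ is a $(1,c)$-path, and swapping it finishes the proof. We may therefore assume that $1,a,c,d$ are distinct.

**Step 3. Colouring $uv$ temporarily with $a$.**

Obtain $\gamma$ from $\beta$ by swapping $P$ and recolouring $uv$ with $a$. In $\gamma$, both $u$ and $v$ miss $c$. The edges at $w$ have not changed, and only $u,v,t$ have changed their missing colours.

In $\gamma$, follow the fan $wv,ws_1,ws_2,\dots$, where $ws_1$ has colour $c$. Stop at the first $r\ge1$ for which $h_\gamma(s_r)$ belongs to $\{1,a,d\}$ or is the colour of one of $ws_1,\dots,ws_r$.

*Case 1: either $h_\gamma(s_r)\notin\{1,a\}$, or $h_\gamma(s_r)=1$ and $s_r\ne t$.*

Free $v$ in $\gamma$, using this fan. Colour class $a$ does not change. Colour class $1$ loses $vw$, and if $h_\gamma(s_r)=1$ it gains the edge $ws_r$, which is disjoint from $vu+P$. So $vu+P$ is now a $(1,a)$-path. Swapping it gives $uv$ the colour $1$ and restores the colours on $P$.

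In all other cases $h_\gamma(s_r)\in\{1,a\}$. Then no $s_i$ equals $u$ or $v$, and $t$ can occur only as $s_r$. Thus $ws_1,\dots,ws_r$ is also a fan in $\beta$, with $h_\beta(s_r)\in\{1,a\}$. Two cases remain.

*Case 2: $h_\beta(s_r)=a$.*

Work in $\beta$ instead of $\gamma$. If $P_v(a,d)$ avoids $w$, swap it, recolour $vw$ with $d$, and recolour $uv$ with $1$.

Otherwise $P_{s_r}(a,d)$ avoids $w$. Swap it and shift $ws_1,\dots,ws_r$. Now $w$ misses $c$, and we finish by swapping the $(1,c)$-path $uvw$.

*Case 3: $h_\beta(s_r)=1$ and $s_r=t$.*

The sequences $s_1,\dots,s_r$ and $y_1,\dots,y_q$ are disjoint. Indeed, if they shared a vertex, the two fans in $\beta$ would continue identically up to the first vertex missing $1$, whereas $t\ne u$.

Since $h_\gamma(t)=a$, it follows from (3) that
$$wv,\ ws_1,\dots,ws_r,\ wy_1,\dots,wy_q$$
is a fan in $\gamma$. Its first vertex $v$ and its last vertex $u$ both miss $c$. Apply the procedure of Lemma 5. After one $(c,d)$-swap, it either recolours just $wv$ with $d$, or shifts the whole fan. In the second case the colour $a$ moves from $wy_1$ to $wt$.

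Now $v$ and $w$ both miss $1$, and $P_v(1,a)$ is either $vu+P$ or $vu+P+tw$. Swapping it gives $uv$ the colour $1$ and restores the colours on $P$.

In every case, the only edges that have lost colour $1$ at the end are incident with $u$ or $v$. We used a bounded number of fans, at a cost of $O(k^2)$ swaps each. ∎

**Proof of Theorem 4.** Call the prescribed colour $1$, and apply Lemma 7 to the edges of $M$ one at a time. These edges are pairwise disjoint, so those already treated keep colour $1$. ∎

## 5. Proofs of the main results

**Proof of Theorem 1.** Let $1,\dots,\ell$ be the colours outside $S$. Put $M_i=\alpha^{-1}(i)$ and $H=G-(M_1\cup\dots\cup M_\ell)$. We first show that $O(k^2m)$ swaps transform any $k$-colouring into one whose $i$th colour class is $M_i$ for every $i\le\ell$.

Suppose that classes $1,\dots,i-1$ are already correct. Work in
$$G_i=G-(M_1\cup\dots\cup M_{i-1})$$
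with the remaining $k_i=k-i+1$ colours. Swaps there are also swaps in $G$.

Every vertex misses a colour of $S$ in $\alpha$. Hence $\Delta(G_i)\le k_i-1$, and every vertex not covered by $M_i$ has degree at most $k_i-2$ in $G_i$. In particular, $M_i$ would contain a perfect matching of any component $K_{k_i}$. So $G_i$ is $k_i$-admissible. By Theorem 4, $O(k^2|M_i|)$ swaps give every edge of $M_i$ the colour $i$.

Every vertex of $G_i$ now misses one of the remaining colours other than $i$: either the vertex is covered by $M_i$, or it misses at least two of them. For each edge $vw\notin M_i$ of colour $i$, build a maximal fan at $w$ starting with $wv$, always choosing missing colours other than $i$. This fan is not cyclic. By Lemma 5, at most $k$ swaps remove $vw$ from class $i$ and leave the rest of that class unchanged.

Stage $i$ therefore costs $O(k^2|M_i|+km)$ swaps, and all the stages together cost $O(k^2m)$.

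Apply this to both given colourings. It remains to join two colourings of $H$ with palette $S$, where $\Delta(H)\le|S|-1$.

- If $|S|\le2$, the edges of $H$ form a matching, possibly empty. Recolour them individually.
- If $|S|=3$, choose a maximal matching $M$ of $H$. The graph $H$ is $3$-admissible. By Theorem 4, $O(m)$ swaps give all of $M$ the same fixed colour in both colourings. By maximality, $M$ is then the whole colour class. Every cycle of $H$ contains an edge of $M$, so $H-M$ is a disjoint union of paths, coloured with the other two colours. At most one swap per path finishes the transformation.
- If $|S|=4$, the line graph of $H$ has at most $3n/2$ vertices and maximum degree at most $4$. The theorem quoted from [3] supplies $O(n^2)$ Kempe changes. ∎

**Proof of Corollary 2.** Suppose first that $k\le\Delta+2$. Take for $\alpha$ a $\chi'$-colouring, and let $S$ consist of one unused colour. Theorem 1(a) gives $O(\Delta^2m)$ swaps.

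Now suppose that $k>\Delta+2$. In each of the two colourings, eliminate the colours outside $\{1,\dots,\Delta+1\}$ one edge at a time. To do so, start a fan at the edge, choose all missing colours from $\{1,\dots,\Delta+1\}$, and apply Lemma 5. This costs $O(\Delta m)$ swaps. Then apply the first case with $\Delta+2$ colours. ∎

**Proof of Corollary 3.** The case $\Delta\le1$ is trivial. Let $e=xy$, and colour $G-e$ with $1,\dots,\Delta$. Among these colours, $x$ misses some colour $a$ and $y$ misses some colour $b$. Give $e$ the colour $\Delta+1$. Every vertex now misses a colour of $S=\{a,b,\Delta+1\}$, so Theorem 1(a) applies with $k=\Delta+1$. ∎
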